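\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DB}{D_{\underline{B}*}}
\newcommand{\ldimb}{\underline{\dim}_B}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[H\"older thickness of the Sierpi\'nski triangle]{A short proof of the
estimates of the H\"older thickness of the Sierpi\'nski triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The H\"older thickness $D_*(\alpha,\Delta)$ of the Sierpi\'nski triangle is the
Hausdorff dimension of a typical level set of the generic $1$-H\"older-$\alpha$
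function on $\Delta$. Buczolich, Maga and V\'ertesy bounded it from both sides by
inverses of entropy functions, whose ratio tends to $1$ as $\alpha\to0+$. We give a
short, self-contained proof of their theorem. The lower bound follows, in a sharper
form, from two identities between point masses. The upper bound follows from a
midpoint rule and the law of large numbers. In a supplementary section we show that
$D_*(\alpha,\Delta)$ equals its lower box analogue, and express both by the scaling
exponents of discrete $p$-energies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kirchheim \cite{K} found the dimension of the level sets of generic continuous
functions on cubes. Balka, Buczolich and Elekes \cite{BBE} treated fractal domains by
means of the topological Hausdorff dimension. For H\"older functions the question was
raised by Buczolich, Maga and V\'ertesy \cite{BMV1}, who defined the quantity
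$D_*(\alpha,F)$ now called the H\"older thickness of $F$. Its counterpart
$\DB(\alpha,F)$ for lower box dimension comes from \cite{BM}.

The first estimates for the Sierpi\'nski triangle $\Delta$ appeared in \cite{BMV2}, and
much better ones in \cite{BMV}. To state the latter, let $\log$ denote the base $2$
logarithm, let $H(t)=-t\log t-(1-t)\log(1-t)$, and for $c\ge2$ put
\[
h_c(t)=\frac{H(t)+t\log c}{1+t}\quad(0<t\le\tfrac12),\qquad
d_c(\alpha)=\frac{h_c^{-1}(\alpha)}{1+h_c^{-1}(\alpha)}\quad(0<\alpha\le1).
\]
The main result of \cite{BMV}, given by Theorems 3.4, 3.7 and 4.2 there, is that for
$0<\alpha<1$
\begin{equation}\label{eq:old}
d_6(\alpha)\le D_*(\alpha,\Delta)\le\DB(\alpha,\Delta)\le d_2(\alpha)
\qquad\text{and}\qquad d_3(\alpha)\le\DB(\alpha,\Delta).
\end{equation}
The two lower bounds hold for almost every nonempty level set of every
$1$-H\"older-$\alpha$ function, also when $\alpha=1$. (The same paper contains an
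independent example of a connected fractal with phase transition, which we do not
discuss.)

In Sections \ref{sec:prel}--\ref{sec:upper} we prove
\begin{equation}\label{eq:new}
d_{2+\alpha/2}(\alpha)\le D_*(\alpha,\Delta)\le\DB(\alpha,\Delta)\le d_2(\alpha),
\end{equation}
with the lower bound again valid for every function and for $\alpha=1$. Since $d_c$
decreases in $c$, this contains all of \eqref{eq:old}. No result of the papers above is
used.

The lower bounds of \cite{BMV} rest on weights called conductivities, an idea from
\cite{BMV2}. A measure is built on each level set and compared with the weights by a
case analysis, and the triangles of large weight are counted by Stirling's formula. The
box dimension takes a second argument. In Section \ref{sec:lower} we let the weights be
the currents of a unit flow. The only geometry needed is then the classical fact that
every cut carries the whole flow (see \cite[Chapters 2--3]{LP}), and the counting becomes
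a $2\times2$ linear recursion.

The upper bound of \cite{BMV} requires a H\"older function with small level sets. It is
constructed from an ordered family of words over a system of seven similarities, and
two integer parameters are optimized afterwards. In Section \ref{sec:upper} we keep the
shape of the level sets found in \cite{BMV}, but produce them by a midpoint rule,
ignoring the required H\"older exponent at first. The exponent is then obtained by
collapsing the atypical values in the range. To pass to generic functions we paste
together small copies of this function, as in \cite{BMV2}. We measure level sets by a
continuous seminorm, so Fatou's lemma replaces the category lemmas of \cite{BMV1,BM},
and no piecewise affine approximation is needed.

Section \ref{sec:exact} is not part of the proof of \eqref{eq:new}. It shows that our
two main lemmas are sharp: they give a variational formula for $D_*(\alpha,\Delta)$,
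whose exact value was asked for in \cite{BMV2}. They also give
$D_*(\alpha,\Delta)=\DB(\alpha,\Delta)$, which settles a question left open in
\cite{BMV}.

\section{Notation and preliminaries}\label{sec:prel}

We write $|X|$ for diameter and $\lambda$ for Lebesgue measure on $\R$. The triangle
$\Delta$ has side length $1$ and vertices $A_1,A_2,A_3$. It is the union of $3^n$ copies
of itself of diameter $2^{-n}$, the \emph{cells} of level $n$. They form the family
$\tau_n$, and $\tau=\bigcup_{n\ge0}\tau_n$. Let $V(T)$ be the set of the three vertices
of a cell $T$, and put $V_n=\bigcup_{T\in\tau_n}V(T)$ and $V=\bigcup_nV_n$. When the
vertices of a cell are labelled $v_1,v_2,v_3$, in any order, we put
$v_{ij}=(v_i+v_j)/2$. The three \emph{children} of the cell have vertex sets
$\{v_i,v_{ij},v_{ik}\}$, where $\{i,j,k\}=\{1,2,3\}$.

Cells are compact and connected, and $T\setminus V(T)$ is relatively open in $\Delta$.
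Two different cells of level $n$ either meet in a single common vertex or are at
distance at least $2^{-n-1}$. A set of diameter at most $2^{-n}$ meets a bounded number
of cells of level $n$, so Hausdorff and box dimensions can be computed from covers by
cells.

A function $f$ is \emph{$M$-H\"older-$\alpha$} if $|f(x)-f(y)|\le M|x-y|^\alpha$ for all
$x,y$, and \emph{H\"older-$\alpha$} if this holds for some $M$. The
$1$-H\"older-$\alpha$ functions on $\Delta$ form a complete metric space
$C_1^\alpha(\Delta)$ under the supremum distance. Let $D_*^f$ be the essential supremum
of $r\mapsto\dim_Hf^{-1}(r)$. Then
\[
D_*(\alpha,\Delta)=\sup_{\mathcal G}\,\inf_{f\in\mathcal G}D_*^f,
\]
where $\mathcal G$ runs over the dense $G_\delta$ subsets of $C_1^\alpha(\Delta)$. Using
$\ldimb$ instead of $\dim_H$ defines $\DB(\alpha,\Delta)\ge D_*(\alpha,\Delta)$. Any two
dense $G_\delta$ sets intersect, so a lower or upper bound valid on one of them is a
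bound for the corresponding thickness.

The functions $d_c$ are well defined, because $h_c(0+)=0$, $h_c(1/2)\ge1$ and
\[
h_c'(t)=(1+t)^{-2}\log\bigl(c(1-t)^2/t\bigr)>0\qquad(0<t<1/2).
\]
As $h_c$ increases in $c$, the function $d_c$ decreases in $c$.

Let $\osc_Tf$ be the oscillation of $f$ on the part of its domain lying in $T$.

\begin{lemma}\label{lem:holder}
Let $0<\alpha\le1$. If $f$ is defined on $V$ or on $\Delta$, and
$\osc_Tf\le M|T|^\alpha$ for every cell $T$, then $f$ is $8M$-H\"older-$\alpha$. In
particular, it extends continuously to $\Delta$.
\end{lemma}

\begin{proof}
Given $x\ne y$, take the largest $n$ for which $x$ and $y$ lie in equal or intersecting
cells of level $n$. Then $|x-y|\ge2^{-n-2}$ and $|f(x)-f(y)|\le2M2^{-n\alpha}$.
\end{proof}

For continuous $f\colon\Delta\to\R$, let $N_n(f,r)$ be the number of cells of level $n$
meeting $f^{-1}(r)$. Each $f(T)$ is an interval, so
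\[
W_n(f):=\sum_{T\in\tau_n}\osc_Tf=\int_\R N_n(f,r)\,dr .
\]
Note that $W_n$ is a seminorm, continuous under uniform convergence.

\begin{definition}
An \emph{$(\alpha,s)$-block} is a H\"older-$\alpha$ function $\varphi\colon\Delta\to\R$
with $\varphi(A_1)=1$, $\varphi(A_2)=\varphi(A_3)=0$ and $W_n(\varphi)=O(2^{ns})$.
\end{definition}

\begin{lemma}\label{lem:generic}
Let $0<\alpha<1$ and $s>0$. If an $(\alpha,s)$-block exists, then
$\DB(\alpha,\Delta)\le s$.
\end{lemma}

\begin{proof}
Consider the $G_\delta$ set
\[
\mathcal G=\{f\in C_1^\alpha(\Delta):W_n(f)<n2^{ns}\text{ for infinitely many }n\}.
\]
For $f\in\mathcal G$, Fatou's lemma shows that $\liminf_nN_n(f,r)/(n2^{ns})$ is finite
for almost every $r$, and then $\ldimb f^{-1}(r)\le s$. It remains to prove that
$\mathcal G$ is dense.

Let $f\in C_1^\alpha(\Delta)$ and $L>0$. The function $\omega(u)=\min(u^\alpha,Lu)$ is
increasing and subadditive, so it is a modulus of continuity of the infimal convolution
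$f_L(x)=\min_{y\in\Delta}(f(y)+\omega(|x-y|))$. Moreover,
$0\le f-f_L\le\sup_u(u^\alpha-\omega(u))\le L^{-\alpha/(1-\alpha)}$. Hence it suffices
to approximate $g=(1-\eps)f_L$, where $0<\eps<1$. This function is $L$-Lipschitz and
$(1-\eps)$-H\"older-$\alpha$.

Let $\varphi$ be the block, say $M$-H\"older-$\alpha$. On each $T\in\tau_m$, with
vertices $v_1,v_2,v_3$, put
\[
g_m=g(v_3)+\sum_{i=1}^2\bigl(g(v_i)-g(v_3)\bigr)\,\varphi\circ\psi_i,
\]
where $\psi_i$ is a similarity of $T$ onto $\Delta$ taking $v_i$ to $A_1$. Then $g_m=g$
on $V_m$, so the pieces fit together. The two coefficients have absolute value at most
$L2^{-m}$. Therefore, on a cell $S$ of level at least $m$,
\[
\osc_S(g_m-g)\le2L2^{-m}M(2^m|S|)^\alpha+L|S|\le(2M+1)L2^{-m(1-\alpha)}|S|^\alpha .
\]
In particular $\|g_m-g\|_\infty\le(2M+1)L2^{-m}$, so the last bound, doubled, holds on
the larger cells too. Thus $g_m\to g$ uniformly, and Lemma \ref{lem:holder} gives
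$g_m\in C_1^\alpha(\Delta)$ for large $m$. For such a fixed $m$ and $n\ge m$ we have
$W_n(g_m)\le3^m\cdot2L\,W_{n-m}(\varphi)=O(2^{ns})$, so $g_m\in\mathcal G$.
\end{proof}

\section{Lower estimate for the Sierpi\'nski triangle}\label{sec:lower}

We send a unit current from $A_1$ to $A_2$. A level set separating these points has to
carry all of it, so the level set is large if the current is well spread out.

\begin{definition}
A \emph{charge} on a cell $T$ is a signed measure $\nu$ supported on $V(T)$ with total
mass zero. Its norm is $\|\nu\|=\max_X|\nu(X)|$. A \emph{flow} assigns a charge $\nu_T$
to every cell $T$, so that $\nu_\Delta=\delta_{A_1}-\delta_{A_2}$ and the charge of each
cell is the sum of the charges of its children.
\end{definition}

\begin{lemma}\label{lem:flow}
Suppose that a flow satisfies $\sum_{T\in\tau_n}\|\nu_T\|^{1+q}=O(2^{\gamma n})$, where
$q>0$. If $f\colon\Delta\to\R$ is H\"older-$\alpha$, then
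$\dim_Hf^{-1}(r)\ge(\alpha-\gamma)/q$ for almost every $r\in f(\Delta)$.
\end{lemma}

\begin{proof}
We may discard the countable set $f(V)$ and the two extreme values of $f$. For any
remaining $r\in f(\Delta)$, the function $f-r$ takes both signs on some $V_n$. By
connectedness it does so on the vertices of a single cell. There are countably many
cells, each similar to $\Delta$ under any labelling of its vertices. So it is enough to
consider values $r\notin f(V)$ between $f(A_1)$ and $f(A_2)$.

Let $0<s<(\alpha-\gamma)/q$ and put $e(T)=\|\nu_T\|^{1+q}|T|^{-sq}$. Then
\begin{equation}\label{eq:split}
\|\nu_T\|\le|T|^s+e(T),
\end{equation}
since $\|\nu_T\|>|T|^s$ implies $e(T)\ge\|\nu_T\|$. Furthermore,
\[
\int_\R\sum_{T:\,r\in f(T)}e(T)\,dr=\sum_{T\in\tau}e(T)\osc_Tf
=\sum_nO\bigl(2^{n(\gamma+sq-\alpha)}\bigr)<\infty .
\]
Hence we may also assume that $e(T)$ is summable over the cells meeting $E=f^{-1}(r)$.
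Choose $n$ so that those of level at least $n$ contribute at most $1/2$.

Let $\mathcal C$ be a cover of $E$ by cells of level at least $n$, all meeting $E$. As
$E$ is compact and misses $V$, we can pass to a finite subcover in which no cell
contains another. Complete it to a finite subdivision of $\Delta$ into cells. The
charges of these cells add up to $\delta_{A_1}-\delta_{A_2}$. The added cells miss $E$,
so $f-r$ has constant sign on each of them, and their charges give mass zero to the set
$\{f>r\}$. By \eqref{eq:split},
\[
1=\Bigl|\sum_{T\in\mathcal C}\nu_T(\{f>r\})\Bigr|
\le\sum_{T\in\mathcal C}\|\nu_T\|\le\sum_{T\in\mathcal C}|T|^s+\frac12 .
\]
Thus $\dim_HE\ge s$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $0<\alpha\le1$ and let $f\colon\Delta\to\R$ be H\"older-$\alpha$. Then
\[
\dim_Hf^{-1}(r)\ge d_{2+\alpha/2}(\alpha)\quad\text{for almost every }r\in f(\Delta).
\]
In particular, $D_*(\alpha,\Delta)\ge d_{2+\alpha/2}(\alpha)$.
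\end{theorem}

\begin{proof}
In a cell with labelled vertices, write $\delta_i$ and $\delta_{ij}$ for the unit masses
at $v_i$ and $v_{ij}$. Call the real multiples of $\delta_1-\frac12(\delta_2+\delta_3)$
\emph{forks}, and those of $\delta_1-\delta_2$ \emph{dipoles}. Both of these charges
have norm $1$. The identities
\begin{align*}
\delta_1-\frac{\delta_2+\delta_3}2
&=\Bigl(\delta_1-\frac{\delta_{12}+\delta_{13}}2\Bigr)
+\frac{\delta_{12}-\delta_2}2+\frac{\delta_{13}-\delta_3}2,\\
\delta_1-\delta_2
&=\Bigl(\delta_1-\frac{\delta_{12}+\delta_{13}}2\Bigr)
-\Bigl(\delta_2-\frac{\delta_{12}+\delta_{23}}2\Bigr)+\frac{\delta_{13}-\delta_{23}}2
\end{align*}
split a fork or a dipole into forks and dipoles on the three children. Starting from
$\delta_{A_1}-\delta_{A_2}$, they define a flow.

Put $c=2+\alpha/2$ and $t=h_c^{-1}(\alpha)$. By concavity $H(t)\ge2t$, so
$\alpha\ge3t/(1+t)\ge2t$, that is, $2+t\le c$. Set
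\[
q=\log\frac{c(1-t)^2}t>0,\qquad u=2^{-1-q},\qquad b=c(1-t).
\]
Let $y_n$ and $z_n$ be the sums of $\|\nu_T\|^{1+q}$ over the forks and over the dipoles
of level $n$, respectively. The two identities give
\[
y_{n+1}=y_n+2z_n,\qquad z_{n+1}=2uy_n+uz_n .
\]
Since $ub=\frac t{2(1-t)}\le t$, we get
\[
y_{n+1}+bz_{n+1}=(1+2ub)y_n+(2+ub)z_n\le\frac{y_n}{1-t}+cz_n=\frac{y_n+bz_n}{1-t}.
\]
So Lemma \ref{lem:flow} applies with $\gamma=-\log(1-t)$. Finally,
\[
(1+t)(\alpha-\gamma)=H(t)+t\log c+(1+t)\log(1-t)=tq,
\]
whence $(\alpha-\gamma)/q=t/(1+t)=d_c(\alpha)$. The bound on $D_*(\alpha,\Delta)$
follows because the nonconstant functions form a dense open subset of
$C_1^\alpha(\Delta)$, and their ranges are nondegenerate intervals.
\end{proof}

\begin{remark}
The function called $h_B$ in \cite[Theorem 3.7]{BMV} is
\[
h_B(d)=h_3\Bigl(\frac d{1-d}\Bigr)=(1-d)H\Bigl(\frac d{1-d}\Bigr)+d\log3
\qquad(0<d\le\tfrac13),
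\]
so its inverse is $d_3$, as in \eqref{eq:old}. The last line of
\cite[Theorem 3.4]{BMV} states $D_*(\alpha,\Delta)\ge h_6^{-1}(\alpha)$, without a
denominator. This form follows too. Indeed, $d=h_6^{-1}(\alpha)$ satisfies
$H(d)+d\log3=\alpha-(1-\alpha)d\le\alpha$. Hence $d<1/3$, and $h_B(d)\le\alpha$ by the
concavity of $H$. Thus $d\le d_3(\alpha)$.
\end{remark}

\section{Upper estimate for the Sierpi\'nski triangle}\label{sec:upper}

By Lemma \ref{lem:generic}, we only have to construct blocks.

\begin{lemma}\label{lem:block}
If $0<\alpha<1$ and $s>d_2(\alpha)$, then an $(\alpha,s)$-block exists.
\end{lemma}

Letting $s$ decrease to $d_2(\alpha)$, we obtain the remaining part of \eqref{eq:new}.

\begin{theorem}\label{thm:upper}
If $0<\alpha<1$, then $D_*(\alpha,\Delta)\le\DB(\alpha,\Delta)\le d_2(\alpha)$.
\end{theorem}

\begin{remark}
For each fixed $c$ we have $h_c(t)\sim t\log(1/t)$ as $t\to0+$, and therefore
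$d_c(\alpha)\sim\alpha/\log(1/\alpha)$ as $\alpha\to0+$. So all the terms in
\eqref{eq:old} and \eqref{eq:new} are asymptotically equal.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:block}]
Fix $t\in(0,1/2)$ with $h_2(t)>\alpha$ and $t/(1+t)<s$.

\medskip\noindent{\bf Step 1.} A midpoint rule.

\medskip
We define $F$ on $V$ level by level, starting from the values $1,0,0$ at $A_1,A_2,A_3$.
Call a cell \emph{flat} if its three vertex values agree. In that case its midpoints get
the same value. Every other cell will have one of the following two types, up to a
relabelling of its vertices and an invertible affine change of the values. The table
prescribes the values at its midpoints.
\[
\begin{array}{l|ccc|ccc}
&v_1&v_2&v_3&v_{12}&v_{13}&v_{23}\\\hline
\text{\emph{peaked}}&1&0&0&t&t&t/2\\
\text{\emph{balanced}}&1&0&1/2&1/2&1/2&1/2
\end{array}
\]
The \emph{range} of a cell is the convex hull of its vertex values. In the normalization
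of the table:
\begin{itemize}
\item a peaked cell has one peaked child with range $[t,1]$, and two balanced children,
both with range $[0,t]$;
\item a balanced cell has one flat child, and two peaked children with ranges $[0,1/2]$
and $[1/2,1]$.
\end{itemize}
So the construction continues indefinitely. The ranges are nested, and on level $n$
their lengths are at most $(1-t)^n$. By Lemma \ref{lem:holder}, applied with the
exponent $-\log(1-t)$, the function $F$ extends continuously to $\Delta$. The image
$F(T)$ is exactly the range of $T$.

\medskip\noindent{\bf Step 2.} The typical level set of $F$.

\medskip
Choose $r\in[0,1]\setminus F(V)$ uniformly at random. By induction, all the cells of
level $n$ meeting $F^{-1}(r)$ have the same triple of vertex values. Denote their common
range by $I_n(r)$. Suppose that these cells are peaked, as is the case for $n=0$. Given
the ranges so far, $r$ is uniform in the current one. Hence, independently of the past,
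one of two moves takes us to the next level at which the cells are peaked.
\begin{itemize}
\item With probability $1-t$ we descend one level. The number of cells is unchanged, and
the length of the range is multiplied by $1-t$.
\item With probability $t$ we descend two levels. The number of cells is doubled, and
the length of the range is multiplied by $t/2$.
\end{itemize}
If $\ell$ of the first $k$ moves are of the second kind, then after these $k$ moves
\[
n=k+\ell,\qquad N_n(F,r)=2^\ell,\qquad|I_n(r)|=(1-t)^{k-\ell}(t/2)^\ell .
\]
By the strong law of large numbers, $\ell/k\to t$ almost surely. Both $N_n(F,r)$ and
$|I_n(r)|$ are monotone in $n$, so the skipped levels do not matter. For almost every
$r$ we obtain
\[
\frac{\log N_n(F,r)}n\to\frac t{1+t}<s,\qquad
\frac{-\log|I_n(r)|}n\to\frac{H(t)+t}{1+t}=h_2(t)>\alpha .
\]
Consequently there are a constant $M$ and a Borel set $K\subset[0,1]\setminus F(V)$ with
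$\lambda(K)>0$ such that
\begin{equation}\label{eq:K}
N_n(F,r)\le M2^{ns}\quad\text{and}\quad|I_n(r)|\le M2^{-n\alpha}
\qquad(r\in K,\ n\ge0).
\end{equation}

\medskip\noindent{\bf Step 3.} Collapsing the values outside $K$.

\medskip
Put $\varphi(x)=\lambda(K\cap[0,F(x)])/\lambda(K)$. This function takes the values
$1,0,0$ at $A_1,A_2,A_3$, and
\[
\osc_T\varphi=\frac{\lambda(K\cap F(T))}{\lambda(K)} .
\]
For $T\in\tau_n$, the interval $F(T)$ either misses $K$ or equals $I_n(r)$ for some
$r\in K$. In both cases $\osc_T\varphi\le M|T|^\alpha/\lambda(K)$, so $\varphi$ is
H\"older-$\alpha$ by Lemma \ref{lem:holder}. Summing over $\tau_n$ and using
\eqref{eq:K} once more, we get
\[
W_n(\varphi)=\frac1{\lambda(K)}\int_KN_n(F,r)\,dr\le M2^{ns}.\qedhere
\]
\end{proof}

This completes the proof of \eqref{eq:new}, and hence of \eqref{eq:old}.

\section{A formula for the H\"older thickness}\label{sec:exact}

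As a supplement, we show that the best flows and the best blocks give the same bound.
Write $o_T(g)=\max_{V(T)}g-\min_{V(T)}g$, and for $p>1$ let
\[
\cE_n(p)=\min\Bigl\{\sum_{T\in\tau_n}o_T(g)^p\ :\
g\colon V_n\to\R,\ g(A_1)=1,\ g(A_2)=0\Bigr\}.
\]
By truncation, the minimum is attained by a function with values in $[0,1]$. H\"older's
inequality along the side $A_1A_2$ gives $\cE_n(p)\ge2^{n(1-p)}$, and the indicator of
$A_1$ gives $\cE_n(p)\le1$. By symmetry, every $g$ satisfies
\begin{equation}\label{eq:energy}
\sum_{T\in\tau_n}o_T(g)^p\ge\cE_n(p)\,o_\Delta(g)^p .
\end{equation}
Applying this inside each cell of level $m$ shows that
$\cE_{m+n}(p)\ge\cE_m(p)\cE_n(p)$. By Fekete's lemma,
\[
\sigma(p):=\lim_{n\to\infty}\frac{\log\cE_n(p)}n
=\sup_{n\ge1}\frac{\log\cE_n(p)}n\in[1-p,0].
\]
The number $2^{\sigma(p)}$ is the scaling factor of the $p$-energy on $\Delta$, which
was introduced and estimated by Herman, Peirone and Strichartz \cite{HPS}. In that
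language, Sections \ref{sec:lower} and \ref{sec:upper} use a test flow and a test
function for the energy. We need no result of that theory.

\begin{theorem}\label{thm:exact}
If $0<\alpha<1$, then
\[
D_*(\alpha,\Delta)=\DB(\alpha,\Delta)=\sup_{p>1}\bigl((p-1)\alpha+\sigma(p)\bigr).
\]
\end{theorem}

\begin{proof}
Denote the supremum by $D(\alpha)$. Letting $p\to1$ shows that $D(\alpha)\ge0$.

\medskip\noindent{\bf Step 1.} Flows, by the usual duality with potentials.

\medskip
Fix $p>1$ and $m\ge1$. Let $q=1/(p-1)$, so that $1+q$ is the exponent conjugate to $p$.
The functions on $V(T)$ modulo constants form a space with norm $o_T$, whose dual is the
space of charges on $T$. The functions on $V_m$ modulo constants form a subspace of the
$\ell^p$-sum of these spaces over $T\in\tau_m$. By \eqref{eq:energy}, a charge $\nu$ on
$\Delta$ defines a functional of norm at most $\cE_m(p)^{-1/p}\|\nu\|$ on this subspace.
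The Hahn--Banach theorem gives charges $\nu_T$ on the cells $T\in\tau_m$ with
\[
\nu=\sum_{T\in\tau_m}\nu_T,\qquad
\sum_{T\in\tau_m}\|\nu_T\|^{1+q}\le\cE_m(p)^{-q}\|\nu\|^{1+q}.
\]
For a cell $S$ of level less than $m$, let $\nu_S$ be the sum of those $\nu_T$ with
$T\subset S$. It agrees with $\nu$, and so vanishes, on $S\setminus V(S)$. Thus it is a
charge on $S$, and $\|\nu_S\|^{1+q}\le3^{mq}\sum_{T\subset S}\|\nu_T\|^{1+q}$.

Start from $\delta_{A_1}-\delta_{A_2}$ and repeat this in the cells of levels
$m,2m,\dots$. We obtain a flow to which Lemma \ref{lem:flow} applies with
$\gamma=-\frac qm\log\cE_m(p)$. Hence
$D_*(\alpha,\Delta)\ge(p-1)\alpha+\frac1m\log\cE_m(p)$, and so
$D_*(\alpha,\Delta)\ge D(\alpha)$. In particular, the convex function $D$ is finite, and
therefore continuous, on $(0,1)$.

\medskip\noindent{\bf Step 2.} Extensions of small energy.

\medskip
We claim that, for any $p>1$ and $m\ge1$, every $g\colon V_0\to\R$ extends to $V_m$ with
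the same minimum and maximum, and with
\begin{equation}\label{eq:ext}
\sum_{T\in\tau_m}o_T(g)^p\le3\cdot2^{m\sigma(p)}o_\Delta(g)^p .
\end{equation}
We may assume that the values at $A_1,A_2,A_3$ are $1,y,0$, where $0\le y\le1$. Let
$g_{ij}$ be a copy of a $[0,1]$-valued minimizer for $\cE_m(p)$ which is $1$ at $A_i$
and $0$ at $A_j$. Then $\max\{\min(g_{12},g_{13}),\,yg_{23}\}$ is a suitable extension,
since its $o_T$ is at most the largest of $o_T(g_{12})$, $o_T(g_{13})$ and $o_T(g_{23})$.

\medskip\noindent{\bf Step 3.} Blocks, by adapting $p$ to the cell.

\medskip
Let $s>D(\alpha)$. Choose $\beta\in(\alpha,1)$ with $D(\beta)<s$, and then $m\ge1$ and
$P>0$ with
\[
6\cdot2^{mD(\beta)}\le2^{ms},\qquad\frac{\beta+s}{1+P}\le\beta-\alpha .
\]
Put $\eta=3^{-m}/2$ and
\[
\Psi(x)=x(1+x^\eps)^{P/\eps},\qquad p(x)=1+\frac{Px^\eps}{1+x^\eps}.
\]
We fix $\eps>0$ so small that
\begin{equation}\label{eq:psi}
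\Psi(zx)\le(z^{p(x)}+\eta)\Psi(x)\qquad(x>0,\ 0\le z\le2^m).
\end{equation}
To see that this is possible, note first that $\Psi(zx)\le z\Psi(x)$ for $z\le1$, which
settles $z\le\eta$. Next, the function $v\mapsto\ln\Psi(e^v)$ has derivative $p(e^v)$
and second derivative at most $P\eps$. Hence
$\Psi(zx)/\Psi(x)\le z^{p(x)}e^{P\eps(\ln z)^2}$. For $\eta\le z\le2^m$ we have
$z^{p(x)}\le2^{m(1+P)}$, and the exponential factor tends to $1$ uniformly as
$\eps\to0$.

We now define $\varphi$ successively on $V_0,V_m,V_{2m},\dots$, starting from the values
$1,0,0$. Write $x_T=o_T(\varphi)/|T|^\beta$. Suppose that $\varphi$ is defined on
$V_{km}$, and let $T\in\tau_{km}$. If $x_T=0$, extend $\varphi$ to $V_{(k+1)m}\cap T$ as
a constant. Otherwise apply Step 2 inside $T$ with $p=p(x_T)$. Let $S$ run over the
$3^m$ cells of level $(k+1)m$ in $T$. Then $x_S/x_T\le2^m$, and \eqref{eq:ext} gives
\[
\sum_S(x_S/x_T)^p\le3\cdot2^{m(p\beta+\sigma(p))}
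\le3\cdot2^{m(\beta+D(\beta))}\le\tfrac12\,2^{m(\beta+s)} .
\]
By \eqref{eq:psi} we get $\sum_S\Psi(x_S)\le2^{m(\beta+s)}\Psi(x_T)$, and this also
holds when $x_T=0$. Thus, for every multiple $n$ of $m$,
\[
\sum_{T\in\tau_n}\Psi(x_T)\le\Psi(1)\,2^{n(\beta+s)} .
\]
On these levels $\osc_T\varphi=o_T(\varphi)=2^{-n\beta}x_T$, since the extensions
preserve minima and maxima. As $\Psi(x)\ge x^{1+P}$ and $\Psi(x)\ge x$, we obtain
\[
\max_{T\in\tau_n}\osc_T\varphi=O(2^{-n\alpha}),\qquad
\sum_{T\in\tau_n}\osc_T\varphi=O(2^{ns}).
\]
Both left-hand sides are monotone in $n$, so these bounds hold for all $n$. By Lemma
\ref{lem:holder}, $\varphi$ extends to an $(\alpha,s)$-block. Lemma \ref{lem:generic}
gives $\DB(\alpha,\Delta)\le s$, and we let $s$ decrease to $D(\alpha)$.
\end{proof}

\end{document}
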